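\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\T{\mathcal T}
\def\LL{\mathcal L}

\title{Snaking, sharp gain-loss thresholds and strongly coupled kinks in PT-symmetric nonlinear metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study localized travelling waves in a driven chain of split-ring dimers with balanced gain and loss. Agaoglou et al.\ gave sufficient conditions for their existence at weak coupling, and left open the persistence of a numerically observed snaking curve and the stability of the waves. For weak coupling and drive, in any ratio, we find all waves whose components are close to translates of the separatrix. They form two snakes joined by infinitely many rungs, and we determine both snaking boundaries. This gives the existence interval of the gain-loss coefficient, which remains nontrivial without a drive. For the cubic nonlinearity and an explicit range of coupling ratios, no localized wave of any shape exists beyond this interval, up to a second-order error. We then construct kinks with no small parameter. For purely electric positive couplings of total strength above $1/2$, they exist at every speed and for every gain-loss coefficient. All the waves constructed are proved to be nonlinearly unstable.
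\end{abstract}

\section{Introduction}

Magnetic metamaterials are commonly built from split-ring resonators, and resistive loss is one of their main limitations. Lazarides and Tsironis \cite{LT} proposed to compensate for it by supplying every second ring with an equal gain. The resulting chain is invariant under the combination of parity (P) and time reversal (T). They found standing breathers in it numerically, and Wang and Aceves \cite{WA} developed a modulation theory for its continuum limit.

Under a travelling drive, the charges $U_n$ and $V_n$ in the lossy and the active ring of the $n$-th dimer obey
\begin{equation}\label{lattice}
\begin{aligned}
\ddot U_n+\gamma\dot U_n+f(U_n)+\lambda_M\ddot V_n+\lambda_M'\ddot V_{n-1}+\lambda_EV_n+\lambda_E'V_{n-1}&=\eps\sin(pn+\Omega t),\\
\ddot V_n-\gamma\dot V_n+f(V_n)+\lambda_M\ddot U_n+\lambda_M'\ddot U_{n+1}+\lambda_EU_n+\lambda_E'U_{n+1}&=\eps\sin(pn+\Omega t).
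\end{aligned}
\end{equation}
Here $f(u)=u+au^2+\beta u^3$, $\Omega>0$ and $p\neq0$. We allow the gain-loss coefficient $\gamma$ to have either sign. The vector $\lambda=(\lambda_M,\lambda_M',\lambda_E,\lambda_E')$ collects the magnetic and electric couplings, and $|\lambda|$ is the sum of their moduli. We put
$$
\Lambda=\lambda_E+\lambda_E',\qquad \delta=|\lambda|+|\eps|,\qquad h=p/\Omega,\qquad T=2\pi/\Omega .
$$
A travelling wave $(U_n,V_n)=Q(z)=(U(z),V(z))$, $z=t+hn$, satisfies the neutral advance-delay system
\begin{equation}\label{tw}
\begin{aligned}
U''+\gamma U'+f(U)+\K V&=\eps e(z),\\
V''-\gamma V'+f(V)+\K^*U&=\eps e(z),
\end{aligned}
\end{equation}
where $e(z)=\sin\Omega z$,
$$
\K V(z)=\lambda_MV''(z)+\lambda_EV(z)+\lambda_M'V''(z-h)+\lambda_E'V(z-h),
$$
and $\K^*$ is obtained by replacing $h$ with $-h$. Solutions are understood in $C_b^2(\R)$, the space of functions with bounded continuous derivatives up to order two, and $\|\cdot\|$ is the supremum over $z$ and over components. Below we always have $|\lambda_M|+|\lambda_M'|<1$. Then \eqref{tw} can be solved for $Q''$, so all derivatives of a solution are bounded.

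Following work on chains without gain \cite{Dib,FPS}, Agaoglou, Fe\v{c}kan, Posp\'{i}\v{s}il, Rothos and Susanto \cite{AFPRS} applied Melnikov's method to \eqref{tw}, letting $\eps\to0$ with $\lambda/\eps$ and $\gamma/\eps$ fixed. In unscaled parameters, their sufficient conditions for a localized wave with $\gamma>0$ are
\begin{align}
&\text{(a) } a<0,\ \beta=0: &&\gamma<\frac{5\pi\Omega^2|a\eps|}{\sinh\pi\Omega},\label{olda}\\
&\text{(b) } a=0,\ \beta=-1: &&0<\Big|\gamma\pm\frac{3\Lambda}{\sqrt2}\Big|<\frac{3\pi\Omega|\eps|}{2\sinh(\pi\Omega/\sqrt2)}\quad\text{for one of the signs}.\label{oldb}
\end{align}
They also located folds numerically from the zeros of their Melnikov function, and observed snaking in case (b). They deferred the persistence of the snaking and the stability of the waves, which they expected to be unstable. We know of no later improvement of these results.

Snaking and the associated ladders are well understood for reversible ordinary differential equations \cite{WC,Beck,San}, where a branch of fronts forces snaking at large separations. The hypotheses have been verified in examples with computer assistance \cite{BDL}. Related work concerns snaking and front pinning caused by periodic forcing \cite{PK,BDK}, and snaking of standing waves in a PT-symmetric Schr\"odinger chain \cite{Sus}. These results do not cover \eqref{tw}.

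We go beyond \cite{AFPRS} in four ways.
\begin{itemize}
\item Theorem \ref{snake} gives the whole bifurcation diagram near the separatrix, at all separations of $U$ and $V$ and for every $f$ with a saddle. Conditions \eqref{olda} and \eqref{oldb} turn out to describe only the far ends of the snakes.
\item Theorem \ref{sharp} gives a threshold in case (b) that is sharp among all localized waves, with any number of kinks.
\item Theorem \ref{strong} gives kinks when the coupling, the gain-loss coefficient and the drive are not small.
\item Theorem \ref{unstable} proves the expected instability.
\end{itemize}

Section \ref{sec2} treats weak coupling, Section \ref{sec3} strong coupling and Section \ref{sec4} instability. Section \ref{sec5} lists what remains open, and the integrals are evaluated in the appendices.

\section{Melnikov Analysis}\label{sec2}

The equation $u''+f(u)=0$ has a hyperbolic saddle exactly when $a^2>4\beta$, which we assume. If $a\ne0$, it has an even homoclinic solution $\phi$. We then put $s=1$ and translate $z$ so that $e(z)=\cos\Omega z$. If $a=0$, it has an odd heteroclinic solution $\phi$, and we put $s=-1$. The reflection $Ru(z)=su(-z)$ fixes $\phi$ and $e$, commutes with $f$ and satisfies $R\K^*=\K R$. Hence the PT transformation
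$$
S(U,V)=(RV,RU)
$$
maps solutions to solutions. Set $\phi_\pm=\phi(\pm\infty)$ and, with integrals over $\R$,
\begin{equation}\label{defs}
D=\int\phi'^2,\qquad B=\frac1{\Omega D}\int\phi'e',\qquad
J(\eta)=-\frac1D\int\phi'(x)\phi(x+\eta)\,dx,\qquad g=\K J .
\end{equation}
By parity, $\int\phi'(x)e(x+\tau)\,dx=DB\sin\Omega\tau$. We assume $B\neq0$. This holds for all $\Omega$ in cases (a) and (b). In general it excludes at most a discrete set of $\Omega$, since the Fourier transform of $\phi'$ is analytic. Constants in this section depend only on $f,\phi,\Omega,h$.

We call a solution of \eqref{tw} a \emph{primary wave} if each of $U,V$ lies within a small fixed $C_b^2$-distance $\rho_0$ of some translate of $\phi$. The two translates may be arbitrarily far apart. We write
$$
U(z)=u_1(z-\tau_1),\qquad V(z)=(Ru_2)(z+\tau_2),\qquad \tau_{1,2}=\frac\eta2\pm\sigma,\qquad u_i=\phi+w_i,
$$
so that $\eta$ is the separation of the components and $\sigma$ is their midpoint. Apply $R$ to the second equation of \eqref{tw}, and treat the loss $\gamma_1$ and the gain $\gamma_2$ for the moment as independent unknowns. With two phase conditions added, we get
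\begin{equation}\label{aux}
\begin{gathered}
u_i''+\gamma_iu_i'+f(u_i)+(\K Ru_{3-i})(x+\eta)=\eps e(x+\tau_i),\\
\int w_i\phi'=0,\qquad i=1,2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{reduction}
There are $\rho,\delta_0>0$ such that, for $\delta\le\delta_0$ and all $(\eta,\sigma)\in\R^2$, system \eqref{aux} has exactly one solution with $\|w_i\|_{C_b^2}+|\gamma_i|\le\rho$. It is $O(\delta)$, and $\gamma_{1,2}=\Gamma(\eta,\pm\sigma)$, where $\Gamma$ is $T$-periodic in $\sigma$ and
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma(\eta,\sigma)=\Gamma_0(\eta)+\eps\big[B\sin\Omega(\eta/2+\sigma)+H(\eta,\sigma)\big],\\
\|\Gamma_0-g\|_{C_b^4(\R)}=O(|\lambda|^2),\qquad \|H\|_{C_b^4(\R^2)}=O(\delta).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We use the functional-analytic form of Melnikov's method \cite{CHM,Pal}. The operator $Lw=w''+f'(\phi)w$ is hyperbolic at $\pm\infty$, and its bounded kernel is spanned by $\phi'$. By \cite[Lemma 4.2]{Pal}, the range of $L:C_b^2\to C_b$ is $\{\psi:\int\psi\phi'=0\}$. Therefore
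\begin{equation}\label{lin}
Lw+\gamma\phi'=\psi,\qquad \int w\phi'=0
\end{equation}
defines a bounded map $\psi\mapsto(w,\gamma)$ from $C_b$ to $C_b^2\times\R$, with $\gamma=D^{-1}\int\psi\phi'$. On the ball of radius $\rho$, the terms of \eqref{aux} other than $Lw_i+\gamma_i\phi'$ have Lipschitz constant $O(\rho+\delta)$. This bound is independent of $(\eta,\sigma)$, because shifts are isometries. Uniqueness follows.

To obtain existence and uniform smoothness together, we regard $\eta$ and $\sigma$ as additional independent variables. Let $Z$ be the Banach space of functions $w(x,\eta,\sigma)$ with $w,w_x,w_{xx}\in C_b^4(\R^3)$ and $\int w\phi'\,dx=0$. By the Arzel\`a--Ascoli theorem and uniqueness, the solution map of \eqref{lin} is continuous under bounded, locally uniform convergence. Applied to difference quotients, this shows that it commutes with $\partial_\eta$ and $\partial_\sigma$. Further $x$-derivatives are obtained from the equation. Thus $(w,\gamma)\mapsto Lw+\gamma\phi'$ is an isomorphism of $Z\times C_b^4(\R^2)$ onto $C_b^4(\R^3)$.

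The reflections and shifts in \eqref{aux} are affine changes of $(x,\eta,\sigma)$, so they act boundedly on $C_b^4(\R^3)$. Hence \eqref{aux} is a polynomial equation in these spaces. The implicit function theorem gives a solution that is analytic in $(\lambda,\eps)$ and vanishes at the origin. Its linear part solves \eqref{lin} with $\psi=\eps e(x+\tau_i)-(\K\phi)(x+\eta)$, so the linear part of $\gamma_i$ is $g(\eta)+\eps B\sin\Omega\tau_i$. For $\eps=0$ the system does not contain $\sigma$, and Taylor's formula gives \eqref{Gamma} for $\Gamma=\gamma_1$. Finally, \eqref{aux} is unchanged by $\sigma\mapsto\sigma+T$, while $\sigma\mapsto-\sigma$ exchanges the indices. The remaining claims follow from uniqueness.
\end{proof}

Choose $\rho_0$ small compared with $\rho$, and then $\delta_0$ small compared with $\rho_0$. Every primary wave is then covered by the lemma. Indeed, let $U$ be $\rho_0$-close to $\phi(\cdot-\xi)$. Evaluating \eqref{tw} where $|\phi'(z-\xi)|$ is largest gives $\gamma=O(\rho_0)$. The function $\tau\mapsto\int(U(x+\tau)-\phi(x))\phi'(x)\,dx$ is $O(\rho_0)$ at $\xi$ and has derivative close to $D$ nearby. So it has a unique zero $\tau_1$ near $\xi$, and $\tau_1=\xi+O(\rho_0)$. The same applies to $RV$. Primary waves therefore correspond one-to-one to the solutions of
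$$
\gamma=\Gamma(\eta,\sigma)=\Gamma(\eta,-\sigma).
$$

These waves are localized. Since $f'(\phi_\pm)<0$, the contraction principle gives exactly one solution of \eqref{tw} in a small $C_b^2$-ball around $(\phi_\pm,\phi_\pm)$. By uniqueness this \emph{background} is $T$-periodic, and constant if $\eps=0$. Every limit point of $Q(\cdot+jT)$ as $j\to\pm\infty$ is a solution in that ball. Hence $Q$ approaches the corresponding background as $z\to\pm\infty$.

We now solve the bifurcation equation. The function $H(\eta,\sigma)-H(\eta,-\sigma)$ vanishes for $\sigma\in\frac T2\Z$. It thus equals $2B\sin\Omega\sigma\,H_1(\eta,\sigma)$, where $H_1$ is even and $T$-periodic in $\sigma$ and is $O(\delta)$ in $C_b^3$. This gives the exact factorization
\begin{equation}\label{factor}
\Gamma(\eta,\sigma)-\Gamma(\eta,-\sigma)=2\eps B\sin\Omega\sigma\Big[\cos\frac{\Omega\eta}2+H_1(\eta,\sigma)\Big].
\end{equation}
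The zeros of the cosine are simple, so the bracket vanishes exactly on graphs $\eta=\eta_k(\sigma)=(2k+1)\pi/\Omega+O(\delta)$, $k\in\Z$. Averaging $\Gamma(\eta,\pm\sigma)$ shows that every primary wave has
\begin{equation}\label{gamma}
\gamma=g(\eta)+\eps B\sin\frac{\Omega\eta}2\cos\Omega\sigma+O(\delta^2).
\end{equation}

It remains to follow the branches $\sigma=0$ and $\sigma=T/2$ as $\eta\to\pm\infty$. Consider \eqref{tw} with drive $\eps e(\cdot+\tau)$ and with
\begin{equation}\label{single}
U=\phi+w,\qquad V=\phi_\pm+v,\qquad\int w\phi'=0 .
\end{equation}
Its linear part $(w,\gamma,v)\mapsto(Lw+\gamma\phi',\,v''+f'(\phi_\pm)v)$ is invertible. The proof of Lemma \ref{reduction} gives a unique small solution, with a $T$-periodic coefficient
\begin{equation}\label{Gpm}
\gamma=\Gamma^\pm(\tau)=\gamma_0^\pm+\eps\big[B\sin\Omega\tau+O(\delta)\big].
\end{equation}
Here $\gamma_0^\pm=g(\pm\infty)+O(|\lambda|^2)$ is a constant, and the $O(\delta)$ bound holds in $C_b^4$. For $\eps\ne0$, the function $\Gamma^\pm$ therefore has exactly two critical points per period, both nondegenerate.

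Take waves on one of the two branches with $\eta\to\pm\infty$ and $\tau_1\to\tau$ modulo $T$. Along a subsequence, $\gamma$ converges and $Q(\cdot+\tau_1)$ converges in $C^2_{\rm loc}$ to a solution of the form \eqref{single} with $w,v=O(\delta)$. By uniqueness,
$$
\Gamma(\eta,\sigma)-\Gamma^\pm(\eta/2+\sigma)\to0\qquad(\eta\to\pm\infty,\ \sigma=0,T/2).
$$
This difference is bounded in $C_b^4$, so by interpolation its first two derivatives also tend to zero. For large $|\eta|$, the critical points of $\Gamma(\cdot,\sigma)$ are thus nondegenerate and correspond one-to-one to those of $\Gamma^\pm(\cdot/2+\sigma)$. We have proved the following.

\begin{theorem}\label{snake}
Let $a^2>4\beta$ and $B\ne0$. There is $\delta_0>0$ such that, whenever $\delta=|\lambda|+|\eps|\le\delta_0$, every primary wave approaches periodic backgrounds at $\pm\infty$ and the following hold.
\begin{enumerate}
\item[(i)] If $\eps\ne0$, the set of all primary waves, modulo translation by $T$, consists of two curves of PT-symmetric waves (the snakes),
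$$
\gamma=g(\eta)\pm\eps B\sin\frac{\Omega\eta}2+O(\delta^2),\qquad\eta\in\R,
$$
and of closed curves $\eta=\eta_k(\sigma)$, $k\in\Z$ (the rungs), on which \eqref{gamma} holds. Each rung meets each snake once, and its other waves are not PT-symmetric.
\item[(ii)] Each snake has infinitely many nondegenerate folds at each end. As $\eta\to\pm\infty$, their $\gamma$-values tend alternately to
$$
\max\Gamma^\pm=g(\pm\infty)+|\eps B|+O(\delta^2)\quad\text{and}\quad
\min\Gamma^\pm=g(\pm\infty)-|\eps B|+O(\delta^2).
$$
The distance between these two boundaries is $2|\eps B|(1+O(\delta))$.
\item[(iii)] If $\eps=0$, the primary waves, modulo translations, form the single curve $\gamma=\Gamma_0(\eta)$.
\item[(iv)] The values of $\gamma$ for which a primary wave exists form an interval with endpoints
\begin{equation}\label{ends}
\begin{aligned}
\gamma_+&=\sup_\eta\Big(g(\eta)+\Big|\eps B\sin\frac{\Omega\eta}2\Big|\Big)+O(\delta^2),\\
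\gamma_-&=\inf_\eta\Big(g(\eta)-\Big|\eps B\sin\frac{\Omega\eta}2\Big|\Big)+O(\delta^2).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

Part (iv) follows from \eqref{gamma} and the connectedness of the sets in (i) and (iii). To leading order the rungs lie at $\sin\Omega\eta=0$, the case set aside in \cite{AFPRS}. By \eqref{factor}, they require no relation between the couplings.

\subsection{Case (a)}

Let $\beta=0$ and $a\ne0$, and put $\Theta(b)=b\coth b$. Then $\phi=-\frac1a+\frac3{2a}\sech^2\frac z2$, and Appendix A gives
\begin{equation}\label{casea}
B=\frac{5\pi a\Omega^2}{\sinh\pi\Omega},\qquad J(\eta)=\frac{15}4\Theta'''\Big(\frac\eta2\Big),\qquad g(\pm\infty)=0 .
\end{equation}
So pulses snake as well as kinks, and \eqref{olda} describes the asymptotic snaking interval $|\gamma|<|\eps B|$.

The existence interval can be much larger. Since $J$ is odd, $\int g=0$. For $\lambda\ne0$ we have $g\not\equiv0$, because the symbol $\lambda_E-\lambda_M\xi^2+(\lambda_E'-\lambda_M'\xi^2)\exp(-ih\xi)$ of $\K$ has only isolated zeros. By homogeneity and compactness, $\max g\ge c|\lambda|$ and $\min g\le-c|\lambda|$ for some $c>0$. Then \eqref{ends} gives
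$$
\pm\gamma_\pm\ge\max\{c|\lambda|,|\eps B|\}-O(\delta^2).
$$
This exceeds the bound \eqref{olda} by an unbounded factor as $\eps/|\lambda|\to0$. In particular, the balance of gain and loss sustains travelling pulses with no drive.

\subsection{Case (b)}

Let $f(u)=u-u^3$. Then $\phi=\tanh(z/\sqrt2)$, and Appendix B gives
\begin{equation}\label{caseb}
B=\frac{3\pi\Omega}{2\sinh(\pi\Omega/\sqrt2)},\qquad J(\eta)=-\frac3{\sqrt2}\Theta'\Big(\frac\eta{\sqrt2}\Big),\qquad g(\pm\infty)=\mp\frac{3\Lambda}{\sqrt2}.
\end{equation}
The two windows in \eqref{oldb} are the asymptotic snaking intervals, with their midpoints removed. Each snake runs from one window to the other, so it also covers the gap between them. Hence PT-symmetric kinks exist for all $|\gamma|<\gamma_*-O(\delta^2)$, where
$$
\gamma_*=\frac{3|\Lambda|}{\sqrt2}+|\eps|B .
$$
For $\eps=0$ this follows from Theorem \ref{snake}(iii). We shall show that no localized wave, primary or not, exists beyond $\gamma_*+O(\delta^2)$, provided that
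\begin{equation}\label{ratio}
\lambda_E\lambda_E'\ge0,\qquad\lambda_M=\theta\lambda_E,\quad\lambda_M'=\theta'\lambda_E',\qquad\theta,\theta'\in[-\tfrac12,4].
\end{equation}
The experimentally motivated couplings used in \cite{AFPRS} satisfy \eqref{ratio} with $\theta=1/3$ and $\theta'=1/2$.

We use the sliding method \cite{BN}, with barriers modelled on those of \cite{FM}. The maximum principle is needed in the following form. For $y\in C_b^2$ there are points $z_j$ with
\begin{equation}\label{mp}
y(z_j)\to\inf y,\qquad y'(z_j)\to0,\qquad\liminf y''(z_j)\ge0,
\end{equation}
namely minimizers of $y+j^{-1}\sqrt{1+z^2}$. Put $\A u=u''+|\gamma|u'+f(u)$.

\begin{lemma}\label{slide}
Let $u,\Phi_\tau\in C_b^2$, $\tau\in\R$, where $\tau\mapsto\Phi_\tau$ is continuous in the supremum norm. Suppose that $\inf(\A\Phi_\tau-\A u)>0$ for each $\tau$. Suppose also that, for some $z_0$ and $x_0$, we have $u(z)>1/\sqrt3$ for $z\ge z_0$ and $\Phi_\tau(z)<-1/\sqrt3$ for $z\le\tau-x_0$. Then $u>\Phi_\tau$ for all $\tau$.
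\end{lemma}

\begin{proof}
Let $d(\tau)=\inf(u-\Phi_\tau)$. Applying \eqref{mp} to $u-\Phi_\tau$ gives
\begin{equation}\label{neg}
\limsup\big[f(u(z_j))-f(\Phi_\tau(z_j))\big]<0 .
\end{equation}
Hence $d(\tau)\ne0$. Let $\tau\ge z_0+x_0$ and suppose that $d(\tau)<0$. For large $j$ we have $u(z_j)<\Phi_\tau(z_j)$. Both numbers exceed $1/\sqrt3$ if $z_j\ge z_0$, and both are below $-1/\sqrt3$ otherwise. Since $f$ decreases on these half-lines, this contradicts \eqref{neg}. So the continuous function $d$ never vanishes and is positive for large $\tau$.
\end{proof}

Assume \eqref{ratio}, let $\delta>0$ be small, and let $Q$ be any solution, for any $\gamma$, such that
\begin{equation}\label{tails}
\liminf_{|z|\to\infty}\min\{|U(z)|,|V(z)|\}>1/\sqrt3 .
\end{equation}
This includes every wave whose tails approach backgrounds near the saddles $(\pm1,\pm1)$.

We first bound $Q$ uniformly in $\gamma$. For $y\in C_b^2$, variation of constants gives $\|\gamma y'\|\le\|y''\pm\gamma y'\|$, so
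\begin{equation}\label{second}
\|y''\|\le2\|y''\pm\gamma y'\|.
\end{equation}
With \eqref{tw}, this yields $\|Q''\|\le C(1+\|Q\|^3)$. Applying \eqref{mp} to $\pm U$ and $\pm V$, we then get $\|Q\|^3-\|Q\|\le C\delta(1+\|Q\|^3)$. Hence
$$
\|Q\|\le1+C\delta,\qquad\|Q''\|\le C .
$$
Take either component of $Q$. After reversing $z$ and changing its sign if necessary, it becomes a function $u$ with $u>1/\sqrt3$ for large $z$ and
$$
\A u=\tilde\eps e+\psi,\qquad\tilde\eps=\pm\eps,\qquad\|\psi\|\le\max\{\|\K V\|,\|\K^*U\|\}.
$$
In particular $\A u\le C_1\delta$, with $C_1$ independent of $\gamma$ and $Q$. The barriers rest on the identity $L1=1-3\phi^2=3\sqrt2\phi'-2$.

If $|\gamma|\ge3\sqrt2C_1\delta$, take $\zeta=C_1\delta$ and $\Phi_\tau=\phi(\cdot-\tau)-\zeta$. Then
$$
\A\Phi_\tau=2\zeta+(|\gamma|-3\sqrt2\zeta)\phi'(\cdot-\tau)+O(\zeta^2)\ge\A u+\zeta/2 .
$$

If $|\gamma|<3\sqrt2C_1\delta$, then $Q''=-f(Q)+O(\delta)$, with $f$ acting componentwise. For $|v|\le1$ and $\theta\in[-\frac12,4]$ we have $|v-\theta f(v)|\le1$. Indeed, at the two endpoints this polynomial is $(3v-v^3)/2$ and $4v^3-3v$, and the other cases follow by convexity. Thus \eqref{ratio} gives $\|\psi\|\le|\Lambda|+O(\delta^2)$. Let $w_\tau$ be the solution of
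$$
Lw_\tau=e(\cdot+\tau)-B\sin\Omega\tau\,\phi'
$$
given by \eqref{lin}, and take
$$
\Phi_\tau=(\phi-\zeta+\tilde\eps w_\tau)(\cdot-\tau),\qquad2\zeta=|\Lambda|+C_2\delta^2 .
$$
Then
$$
\A\Phi_\tau-\A u\ge(C_2-C_3)\delta^2+\big(|\gamma|-3\sqrt2\zeta-|\eps|B\big)\phi'(\cdot-\tau),
$$
where $C_3$ does not depend on $C_2$ as long as $C_2\delta\le1$. Choose $C_2=C_3+1$. The right-hand side is at least $\delta^2$ when $|\gamma|\ge\gamma_*+3C_2\delta^2$.

For all such $\gamma$, Lemma \ref{slide} applies with one of the two barriers. Letting $\tau\to-\infty$ gives $u\ge1-C\delta$. So $Q$ stays within $O(\delta)$ of one of the points $(\pm1,\pm1)$. The components of $y=Q(\cdot+T)-Q$ then satisfy
$$
\|y_i''\pm\gamma y_i'-2y_i\|\le C\delta(\|y\|+\|y''\|).
$$
By \eqref{mp} and \eqref{second}, $\|y\|+\|y''\|\le C'\delta(\|y\|+\|y''\|)$, and so $y=0$. This proves the next result.

\begin{theorem}\label{sharp}
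Let $a=0$, $\beta=-1$ and
$$
\gamma_*=\frac{3|\lambda_E+\lambda_E'|}{\sqrt2}+\frac{3\pi\Omega|\eps|}{2\sinh(\pi\Omega/\sqrt2)} .
$$
There are $C,\delta_0>0$ such that the following hold for $0<\delta\le\delta_0$.
\begin{enumerate}
\item[(i)] If $|\gamma|<\gamma_*-C\delta^2$, then \eqref{tw} has a PT-symmetric kink.
\item[(ii)] If \eqref{ratio} holds and $|\gamma|>\gamma_*+C\delta^2$, with no upper bound on $|\gamma|$, then every solution satisfying \eqref{tails} is a $T$-periodic background within $O(\delta)$ of one of the points $(\pm1,\pm1)$.
\end{enumerate}
\end{theorem}

\section{Strong coupling}\label{sec3}

We keep $f(u)=u-u^3$ and drop the smallness of $\lambda$ and $\gamma$. For $\Lambda>0$ put
$$
r=\sqrt{1+\Lambda},\qquad m=3r^2,\qquad\kappa=\tfrac12\big(|\gamma|+\sqrt{\gamma^2+4m}\big),
$$
and assume that
\begin{equation}\label{cone}
0\le-\kappa^2\lambda_M\le\lambda_E,\qquad0\le-\kappa^2\lambda_M'\le\lambda_E' .
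\end{equation}
For purely electric nonnegative couplings, this holds for all $\gamma$. It implies $|\lambda_M|+|\lambda_M'|\le\Lambda/m<1/3$. We construct kinks in two regimes:
\begin{enumerate}
\item[(I)] $\eps=0$, and either $\Lambda>1/2$ or $|\gamma|\kappa<2\Lambda/(1+\Lambda)$;
\item[(II)] $\Lambda>1/2$, $\Omega\ge2r$ and $|\eps|\le c\,\Omega^2$, where $c>0$ will depend only on $\Lambda$.
\end{enumerate}
As in the theory of bistable fronts for monotone systems \cite{FM,FZ}, the main task is to prevent a front from splitting at an intermediate state. Here we must also recover an order structure despite the neutral terms, and obtain a front of prescribed speed. PT symmetry makes the latter possible.

Let $\Sigma=\operatorname{diag}(1,-1)$, $\mathbf KQ=(\K V,\K^*U)$, $\mathbf e=(e,e)$ and $\mathbf r=(r,r)$. System \eqref{tw} reads
$$
\LL Q=F(Q)-\eps\mathbf e,\qquad\LL=m-\partial^2-\gamma\Sigma\partial-\mathbf K,\qquad F(u)=mu+f(u).
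$$
Inequalities between vectors are componentwise.

Each diagonal entry of $G=(m-\partial^2-\gamma\Sigma\partial)^{-1}$ is convolution with a positive continuous kernel $k$ of mass $1/m$. On each half-line, $k$ is a multiple of $\exp(\mu z)$ with $|\mu|\le\kappa$, and $k'$ jumps by $-1$ at the origin. Thus $\lambda_Mk''+\lambda_Ek$ is the sum of a point mass $|\lambda_M|$ and the density $(\lambda_E+\lambda_M\mu^2)k$. By \eqref{cone} it is a nonnegative measure, and its mass is $\lambda_E/m$. The same holds for the primed couplings. So $\mathbf KG$ is a positive operator on $C_b$ of norm $\Lambda/m<1$, and
$$
\G=\LL^{-1}=G\sum_{j\ge0}(\mathbf KG)^j:\ C_b\to C_b^2
$$
is convolution with a matrix of everywhere positive integrable functions. Acting on constants, and using $|k'|\le\kappa k$, we find
\begin{equation}\label{harnack}
\|\G\|_{C_b\to C_b}=\frac1{m-\Lambda}<\frac13,\qquad|(\G\psi)'|\le\kappa\,\G\psi\quad\text{for }\psi\ge0 .
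\end{equation}

The next lemma is where gain and loss cancel.

\begin{lemma}\label{average}
Let $b=\operatorname{diag}(b_1,b_2)$ with $b_i\in C_b$ and $m+b_i\ge1/2$. Suppose that $w=(u,v)\in C_b^2$ satisfies $w\ge0$, $w\not\equiv0$ and $\LL w\ge(m+b)w$. Then $\int_I(b_1+b_2+2\Lambda)\,dz$ is bounded above, uniformly over bounded intervals $I$.
\end{lemma}

\begin{proof}
We have $w=\G\psi$ with $\psi\ge w/2$. Hence $u,v>0$, and by \eqref{harnack} the functions $\alpha_1=u'/u$ and $\alpha_2=v'/v$ have modulus at most $\kappa$. If $\G_{12}$ is the off-diagonal kernel, then
$$
u(z)\ge\tfrac12\int\G_{12}(\xi)v(z-\xi)\,d\xi\ge\tfrac12v(z)\int\G_{12}(\xi)\exp(-\kappa|\xi|)\,d\xi,
$$
and similarly with $u,v$ exchanged. So $\log(u(z)/v(z))$ and $\log(u(z)/v(z-h))$ are bounded.

Divide the two components of $w''+\gamma\Sigma w'+\mathbf Kw+bw\le0$ by $u$ and $v$, add them and integrate over $I$. The gain-loss terms give $\gamma\int_I(\log(u/v))'=O(1)$, uniformly in $I$. Integrate all second derivatives by parts, and shift the variable by $h$ in the terms containing $u(z+h)$. The boundary contributions are $O(1)$, and we obtain
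$$
\int_I(\alpha_1^2+\alpha_2^2+b_1+b_2)\,dz+X+X'\le O(1).
$$
Here
$$
X'=\int_I\big[\lambda_E'+\lambda_M'\alpha_1(z)\alpha_2(z-h)\big]\Big[\frac{u(z)}{v(z-h)}+\frac{v(z-h)}{u(z)}\Big]dz,
$$
and $X$ is the same expression with unprimed couplings and $h=0$. The first bracket is nonnegative by \eqref{cone}, and the second is at least $2$. Therefore
$$
X+X'\ge2\Lambda|I|-(|\lambda_M|+|\lambda_M'|)\int_I(\alpha_1^2+\alpha_2^2)\,dz-O(1),
$$
and the claim follows.
\end{proof}

\subsection{Backgrounds}

Since $F'(u)=1+3(r^2-u^2)$, we can fix $\rho_1\in(0,\frac1{12})$, depending only on $\Lambda$, with $\frac12\le F'\le2$ on $[r-\rho_1,r+\rho_1]$. Then $F'\ge\frac12$ for $|u|\le r+\rho_1$. The map
$$
\T Q=\G(F(Q)-\eps\mathbf e)
$$
preserves order on $\{\|Q\|\le r+\rho_1\}$ and commutes with $S$. It has Lipschitz constant at most $2/3$ on the ball $\|Q-\mathbf r\|\le\rho_1$, and $\T\mathbf r=\mathbf r-\eps\G\mathbf e$. If $\|\eps\G\mathbf e\|\le\rho_1/3$, this ball contains exactly one solution $P_+$, which is $T$-periodic. Put $P_-=SP_+$. In regime (I), $P_\pm=\pm\mathbf r$.

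An \emph{intermediate state} is a solution $E\neq P_\pm$ with $\|E\|\le r+\rho_1$ that is constant in regime (I) and $T$-periodic in regime (II). We claim that every intermediate state satisfies
\begin{equation}\label{inter}
|E_1+E_2|<\tfrac32,\qquad\text{and}\qquad3\|E\|^2<1+\Lambda\quad\text{if }\Lambda>\tfrac12 .
\end{equation}
In regime (I), add and subtract the equations $f(E_1)+\Lambda E_2=0$ and $f(E_2)+\Lambda E_1=0$. The intermediate states are the origin and
\begin{equation}\label{equil}
\pm\sqrt{1-\Lambda}\,(1,-1)\ \ (\Lambda<1),\qquad\{E_1^2+E_2^2=1,\ E_1E_2=-\Lambda\}\ \ (\Lambda<\tfrac12),
\end{equation}
and \eqref{inter} follows.

In regime (II), let $E$ be any $T$-periodic solution with $\|E\|\le r+\rho_1$, and let $\bar E$ be its mean. Multiply \eqref{tw} by $E-\bar E$ and average over a period. The gain-loss terms vanish and the cubic terms have a favourable sign. In the mean-square norm $\|\cdot\|_2$ this gives
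$$
\tfrac23\|E'\|_2^2\le r^2\|E-\bar E\|_2^2+|\eps|\,\|E-\bar E\|_2 .
$$
By Wirtinger's inequality and $\Omega\ge2r$, we get $\|E'\|_2\le12|\eps|/(5\Omega)$. Hence $\|E-\bar E\|\le T\|E'\|_2\le16c$. The same computation for the mean-zero solution of $\LL y=\eps\mathbf e$ gives $\|\eps\G\mathbf e\|\le16c$, so $P_\pm$ exist for small $c$.

Averaging \eqref{tw} now shows that $\bar E$ solves the equilibrium equations up to an error $O(c)$, with a constant depending only on $\Lambda$. By compactness, $E$ is as close as we wish to an equilibrium once $c=c(\Lambda)$ is small. If that equilibrium is $\pm\mathbf r$, then $E=P_\pm$. Otherwise \eqref{inter} holds.

\subsection{Construction of the kink}

Call $Q$ \emph{ordered} if it is nondecreasing in regime (I), and if $Q(\cdot+T)\ge Q$ in regime (II). Let $\mathcal C$ be the closed convex set of continuous ordered functions with $P_-\le Q\le P_+$ and $SQ=Q$, in the topology of locally uniform convergence. The map $\T$ sends $\mathcal C$ continuously into itself, and its image is bounded in $C_b^2$.

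Take a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\ell\in\mathbb N$ define the ordered obstacles
$$
\underline Q=P_-+\chi(\cdot-\ell)(P_+-P_-),\qquad\overline Q=S\underline Q\ge\underline Q .
$$
Their mean belongs to $\mathcal C$. The map $Q\mapsto\max\{\underline Q,\min\{\T Q,\overline Q\}\}$ sends $\mathcal C$ into itself, with images that are Lipschitz uniformly in $\ell$. By the Schauder--Tychonoff theorem it has a fixed point $Q_\ell=(U_\ell,V_\ell)$, and
$$
Q_\ell=\T Q_\ell\ \text{ on }[-\ell,\ell],\qquad Q_\ell\ge\T Q_\ell\ \text{ on }[-\ell,\infty),\qquad Q_\ell=P_+\ \text{ on }[\ell+1,\infty).
$$
By symmetry $U_\ell(0)+V_\ell(0)=0$. Let $z_\ell$ be the least positive multiple of $T$ at which $U_\ell+V_\ell\ge3/2$. Then $z_\ell\le\ell+1+T$.

If $z_\ell$ has a bounded subsequence, then a subsequence of $Q_\ell$ converges to a solution $Q\in\mathcal C$. As $j\to\infty$, the translates $Q(\cdot+jT)$ increase to a periodic solution, constant in regime (I), whose components have sum at least $3/2$ at $z=0$. By \eqref{inter} this solution is $P_+$. By symmetry $Q$ approaches $P_-$ at $-\infty$, so $Q$ is the desired kink.

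Suppose instead that $z_\ell\to\infty$. A subsequence of $Q_\ell(\cdot+z_\ell)$ converges to an ordered function $Q^*\ge\T Q^*$, with equality on a left half-line. At $-\infty$ it approaches a solution $E$ with $0\le E_1(0)+E_2(0)\le3/2$, which is therefore an intermediate state. At $+\infty$ it approaches $P_+$. This is immediate if $\ell-z_\ell$ has a bounded subsequence. Otherwise $Q^*$ is a solution and the preceding argument applies. The function $\tilde Q=\T Q^*\in C_b^2$ is ordered and has the same limits. Since $E\le\tilde Q\le Q^*$, it satisfies
\begin{equation}\label{super}
\LL\tilde Q=F(Q^*)-\eps\mathbf e\ge F(\tilde Q)-\eps\mathbf e .
\end{equation}

If $\Lambda>1/2$, apply Lemma \ref{average} to $w=\tilde Q-E$, with $b_i=1-(\tilde Q_i^2+\tilde Q_iE_i+E_i^2)$. By \eqref{inter},
$$
\liminf_{z\to-\infty}(b_1+b_2+2\Lambda)\ge2\big(1+\Lambda-3\|E\|^2\big)>0,
$$
which contradicts the lemma.

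If $\Lambda\le1/2$, we are in regime (I). Applying \eqref{harnack} to $\mathbf r\pm\tilde Q=\G(F(\mathbf r)\pm F(Q^*))$ gives $0\le\tilde Q_i'\le\kappa(r-|\tilde Q_i|)$, so $\int\tilde Q_i'^2\le\kappa r^2$. Multiply \eqref{super} by $\tilde Q'\ge0$ and integrate. All terms except the gain-loss terms combine into total derivatives, and $\tilde Q'(\pm\infty)=0$. Hence
$$
W(\mathbf r)-W(E)\le\gamma\int(\tilde Q_2'^2-\tilde Q_1'^2)\le|\gamma|\kappa r^2<2\Lambda,
$$
where $W(U,V)=\frac12(U^2+V^2)-\frac14(U^4+V^4)+\Lambda UV$. But $W(\mathbf r)=\frac12(1+\Lambda)^2$, while the values of $W$ at the origin and at the states \eqref{equil} are $0$, $\frac12(1-\Lambda)^2$ and $\frac14-\frac12\Lambda^2$. None of these exceeds $\frac12(1-\Lambda)^2$, so $W(\mathbf r)-W(E)\ge2\Lambda$. This is again a contradiction, and the kink $Q$ exists in both regimes.

Finally, we show that in regime (I) the kink is nondegenerate. Put $\T'w=\G(F'(Q)w)$. Since $F'(Q)\to1$ at $\pm\infty$, the operator $\T'-\G$ is compact on $C_b$. By \eqref{harnack}, $1-\T'$ is Fredholm of index zero on the subspace $Sw=w$. Also $Q'=\T'Q'$, so $Q'>0$.

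Let $w=\T'w$, and choose a compact interval outside which $F'(Q)\le2$. Let $\nu$ be the least real number for which $y=\nu Q'-w\ge0$ on this interval. From $y=\T'y$, the negative part of $y$ satisfies $\|y^-\|\le\frac23\|y^-\|$, so $y\ge0$ everywhere. One component of $y$ has a zero, and the positivity of the kernel forces $y=0$. Thus $w=\nu Q'$. Since $SQ'=-Q'$, the kernel on the symmetric subspace is trivial.

The implicit function theorem for symmetric functions in $C_b^2$ now continues $Q$ to all nearby $(\lambda,\gamma,\eps)$. The linearization $\LL-1$ at $\pm\mathbf r$ is invertible, so the continued wave approaches periodic backgrounds, as in Section \ref{sec2}. We have proved the following.

\begin{theorem}\label{strong}
Let $a=0$, $\beta=-1$, $\Lambda>0$ and $h\ne0$, and assume \eqref{cone}.
\begin{enumerate}
\item[(i)] Let $\eps=0$, and let $\Lambda>1/2$ or $|\gamma|\kappa<2\Lambda/(1+\Lambda)$. Then \eqref{tw} has a strictly increasing PT-symmetric kink from $-\mathbf r$ to $\mathbf r$. For every $\Omega$, it persists under all sufficiently small changes of $\lambda$, $\gamma$ and $\eps$.
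\item[(ii)] Let $\Lambda>1/2$. There is $c>0$, depending only on $\Lambda$, such that for $\Omega\ge2\sqrt{1+\Lambda}$ and $|\eps|\le c\,\Omega^2$, system \eqref{tw} has a PT-symmetric kink joining the periodic waves $P_-<P_+$.
\end{enumerate}
In particular, if $\lambda_M=\lambda_M'=0$, $\lambda_E,\lambda_E'\ge0$ and $\Lambda>1/2$, these kinks exist for every speed $-1/h$ and every $\gamma\in\R$.
\end{theorem}

In the last statement, $1/2$ cannot be replaced by any number below $1/3$. To see this, take $\eps=0$ and purely electric nonnegative couplings with $\Lambda<1/3$. By \eqref{mp} every solution has $\|Q\|\le r$, so the coupling terms are at most $\Lambda r<2/(3\sqrt3)$ in modulus. Choose $F_0$ strictly between these two numbers, and let $u_-<u_0<u_+$ be the roots of $f(u)=F_0$. Then $u_-<-1$ and $0<u_0<1/\sqrt3$. The classical Nagumo front, defined by $\sqrt2\Phi'=(u_+-\Phi)(\Phi-u_-)$, satisfies
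$$
\A\Phi=F_0+\big(|\gamma|-3u_0/\sqrt2\big)\Phi'\ge F_0\qquad\text{for }|\gamma|\ge\sqrt{3/2}.
$$
Lemma \ref{slide}, applied to the lossy component of a kink and the translates of $\Phi$, would keep that component at or above $u_+>0$. So there is no kink from $-\mathbf r$ to $\mathbf r$ for such $\gamma$.

\section{Instability}\label{sec4}

We return to general $f$. Let $Q$ solve \eqref{tw}, and suppose that
\begin{equation}\label{hyp}
|\lambda_M|+|\lambda_M'|<1,\qquad\limsup_{z\to+\infty}\max\{f'(U(z)),f'(V(z))\}<-|\lambda_E|-|\lambda_E'| .
\end{equation}
The waves of Section \ref{sec2} satisfy \eqref{hyp} because $f'(\phi_+)<0$. Those of Section \ref{sec3} do because $f'(P_+)\le2-m=-1-3\Lambda$.

Let $q(t)$ be the corresponding solution of \eqref{lattice}. A perturbation $y\in\ell^2$ obeys
\begin{equation}\label{pert}
M\ddot y+\gamma\Sigma\dot y+K_Ey+f(q+y)-f(q)=0 .
\end{equation}
Here $M$, $\Sigma$ and $K_E$ are bounded symmetric operators, with $M\ge1-|\lambda_M|-|\lambda_M'|$ and $\|K_E\|\le|\lambda_E|+|\lambda_E'|$. Let $\Psi(t)$ be the evolution operator of the linearized equation on $\ell^2\times\ell^2$, from time $0$ to time $t$.

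Shift the lattice by $n_j$ cells, where $hn_j\to+\infty$. Along a subsequence, $Q(\cdot+hn_j)$ converges locally uniformly to a profile with lattice solution $q_\infty$. By Duhamel's formula and dominated convergence, the shifted evolution operators converge strongly to the evolution operator $\Psi_\infty(t)$ of the linearization at $q_\infty$. Shifts are isometries, so $\|\Psi(t)\|\ge\|\Psi_\infty(t)\|$.

For a solution of the limiting linear equation, put $Y=\langle M\dot y,y\rangle+\frac\gamma2\langle\Sigma y,y\rangle$. By \eqref{hyp} there are $c_1,\omega>0$ such that
$$
\dot Y=\langle M\dot y,\dot y\rangle-\big\langle(K_E+f'(q_\infty))y,y\big\rangle\ge c_1\big(\|y\|_{\ell^2}^2+\|\dot y\|_{\ell^2}^2\big)\ge2\omega|Y| .
$$
If $y(0)$ is a small positive multiple of $\dot y(0)\ne0$, then $Y(0)>0$ and $Y(t)\ge Y(0)\exp(2\omega t)$. Hence $\|\Psi(t)\|\ge c_2\exp(\omega t)$ for all $t\ge0$, with some $c_2>0$.

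In time $|h|$ the wave advances by one cell. The time-$|h|$ map of \eqref{pert}, followed by the shift back by one cell, is a smooth map $\Pi$ near the origin of $\ell^2\times\ell^2$ with $\Pi(0)=0$. Its iterates give the solution at the times $j|h|$, up to shifts. Thus $\|\Pi'(0)^j\|=\|\Psi(j|h|)\|$, and $\Pi'(0)$ has spectral radius at least $\exp(\omega|h|)>1$. By \cite[Theorem 5.1.5]{Hen}, the origin is unstable for any continuous map of the form $x\mapsto Ax+O(\|x\|^2)$ in a Banach space, where $A$ is bounded and linear with spectral radius greater than one. This gives our last result.

\begin{theorem}\label{unstable}
For any $\gamma$, every travelling wave satisfying \eqref{hyp} is linearly exponentially unstable and nonlinearly unstable in the sense of Lyapunov, under perturbations in $\ell^2\times\ell^2$. This applies to all waves on the snakes and rungs of Theorem \ref{snake}, to the undriven primary waves, and to the kinks of Theorem \ref{strong}.
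\end{theorem}

\section{Conclusion}\label{sec5}

At weak coupling, the primary travelling waves of the PT-symmetric chain form one connected snakes-and-ladders diagram, which determines their existence interval. For the cubic nonlinearity and the coupling ratios \eqref{ratio}, the resulting threshold is sharp among all waves with saddle-type tails. At strong electric coupling there is no threshold at all. All the waves constructed inherit an instability from their backgrounds.

Three questions remain. We have not estimated $\delta_0$, so the results of Section \ref{sec2} are not certified at any given experimental values. For pulses, the necessity of \eqref{ends} is proved only among primary waves. Finally, the critical electric coupling above which undriven kinks exist for all $\gamma$ is located only in the interval $[1/3,1/2]$.

\section*{Appendix A}

The integrals in both appendices are equivalent to those in \cite{AFPRS}. The substitution $t=\tanh y$ gives
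$$
\int\sech^2y\,\tanh(y+b)\,dy=\int_{-1}^1\frac{t+\tanh b}{1+t\tanh b}\,dt=2\Theta'(b),
$$
and differentiation gives $\int\sech^2y\,\sech^2(y+b)\,dy=2\Theta''(b)$. We also use $\int\sech^2y\cos\xi y\,dy=\pi\xi/\sinh(\pi\xi/2)$.

In case (a), put $\tilde\phi=\phi+1/a$. Then $D=6/(5a^2)$ and
$$
DB=\Omega\int\tilde\phi\cos\Omega x\,dx=\frac{6\pi\Omega^2}{a\sinh\pi\Omega},\qquad
DJ(\eta)=\frac d{d\eta}\int\tilde\phi(x)\tilde\phi(x+\eta)\,dx=\frac9{2a^2}\Theta'''\Big(\frac\eta2\Big).
$$
This is \eqref{casea}.

\section*{Appendix B}

In case (b), $D=2\sqrt2/3$, and the same formulas give
$$
DB=\int\phi'\cos\Omega x\,dx=\frac{\sqrt2\pi\Omega}{\sinh(\pi\Omega/\sqrt2)},\qquad DJ(\eta)=-2\Theta'\Big(\frac\eta{\sqrt2}\Big).
$$
Since $\Theta'(\pm\infty)=\pm1$ and $\Theta'''(\pm\infty)=0$, we obtain \eqref{caseb}.

\end{document}
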